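# Sharp error estimates for cut finite elements with boundary value correction for Robin and Neumann conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burman, Hansbo and Larson recently introduced a cut finite element method with Taylor correction for the condition $\partial_nu+\beta u=g$. They proved an energy estimate for polytopal boundaries within distance $O(h^2)$ of the true boundary, and left the $L^2$ estimate open. For the same method we prove stability and estimates for the energy, boundary gradient and $L^2$ errors, uniformly in $\beta\in[0,\infty]$. We only require the distance to be below a small multiple of $h$ and the normal error to be below a small constant. For chord approximations, degree $p$ and Taylor order $m$, the $L^2$ order is $\min(p+1,2m+2)$ if the solution has slightly more than half an extra derivative. We show that this half derivative is needed. The main tool is a discrete Rellich estimate, which replaces coercivity.

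## 1. Introduction

Boundary value correction [3, 2] solves an elliptic problem on a polytope $\Omega_h\approx\Omega$ and transfers the boundary condition by Taylor expansion. Let $p$ be the polynomial degree, $m$ the Taylor order, $\delta$ the distance between the two boundaries and $\vartheta$ the error in the normal.

### Known results

Burman, Hansbo and Larson [1] combine this correction with the Robin formulation of Juntunen and Stenberg [8]. They assume $\delta\lesssim h^2$, $\vartheta\lesssim h$, $m\le p-1$ and a uniform Poincaré bound. Their main result [1, Theorem 5.3] is

$$\text{energy error}\lesssim h^p\|u\|_{H^{p+1}}+(1+b)^{1/2}\delta^{m+1}\|u\|_{W^{m+2,\infty}},\qquad b\simeq\min(\beta,1/h).\tag{1.1}$$

In [1, Remark 5.2] they state, as expected but unproved for finite $\beta$,

$$\|u-u_h\|_{L^2(\Omega_h)}\lesssim h^{p+1}\|u\|_{H^{p+1}}+\delta^{m+1}\|u\|_{W^{m+2,\infty}}.\tag{1.2}$$

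The Dirichlet case is proved in [2].

The theory for related flux corrections has similar limits.

- Cheung, Perego, Bochev and Gunzburger [4] prove the optimal $H^1$ order for Neumann conditions, but observe the optimal $L^2$ order only numerically.
- Ruas [5] proves $H^1$ estimates for Neumann and Robin conditions on fitted straight-edged meshes.
- Bertoluzza, Montardini and Prada [6] prove an energy estimate for virtual elements. They do not need aligned normals, but require $\delta$ to be below a small multiple of $h^{3/2}$ on the Neumann boundary.

The coercivity argument of [1] also stops at $\delta\simeq h^{3/2}$. Schemes that integrate over the gap between the boundaries, such as [7], avoid this restriction by changing the method.

### What is new

For the unchanged method of [1] we prove the following.

1. **Weaker hypotheses.** Stability, and the optimal energy order for sufficiently regular solutions, hold when $\delta/h$ and $\vartheta$ are below a fixed constant. No uniform Poincaré bound is needed: only the mean of the error can degenerate.
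2. **The optimal $L^2$ order, uniformly in $\beta$.** In the geometry of [1], the error is $O(h^{p+1}+h^{2m+2})$ if $u$ is also in $W^{p+1,\infty}$ near the boundary, or in $H^r$ with $r>p+3/2$.
3. **A boundary gradient estimate** with approximation order $h^p$ and no logarithm, for every $p\ge1$.
4. **Matching lower bounds.** For $1\le m\le p-1$, estimate (1.2) is true when $\beta\gtrsim h^{-1/2}$ and false when $\beta=o(h^{-1/2})$. In particular it is false for every fixed finite $\beta$.

We do not treat the interface problem of [1].

The use of Rellich inequalities for $L^2$ Neumann data goes back to Jerison and Kenig [11], and versions averaged over a boundary layer are used in homogenization [12]. Boundary strip and flux estimates for standard finite element methods appear in [13, 14]. We also use the local energy technique of Nitsche and Schatz [15].

## 2. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected domain with $C^2$ boundary $\Gamma$ and outer normal $n$. After division by the constant diffusion coefficient, the problem of [1] is

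$$-\Delta u+cu=f\ \text{ in }\Omega,\qquad \partial_nu+\beta u=g\ \text{ on }\Gamma,$$

with $0\le c\le c_*$. For $\beta=\infty$ the boundary condition is $u=g_D$.

Fix an open polytope $\Omega_0\supset\overline\Omega$, and set $U_t=\{x\in\Omega_0:\operatorname{dist}(x,\Gamma)\le t\}$. We write $\|\cdot\|_X$ for the $L^2$ norm on a set $X$. Sobolev norms without a named domain are taken over $\Omega_0$.

**(A1)** $\Omega_0$ has a quasi-uniform, shape-regular simplicial mesh with largest diameter $h$.

**(A2)** $\Omega_h$ is a connected polytopal domain with uniformly bounded Lipschitz character, boundary $\Gamma_h$ and outer normal $n_h$. For some $0<\delta\le h$ we have $\Omega\triangle\Omega_h\subset U_\delta$, and there is a measurable map $\Gamma_h\ni x\mapsto x^*\in\Gamma$ with $|x^*-x|\le\delta$. We put $\vartheta=\|n_h-n(x^*)\|_{L^\infty(\Gamma_h)}$.

An element is *active* if it meets $\Omega_h$. Let $V_h$ be the continuous piecewise polynomials of degree $p\ge1$ on the union $\Omega_h^a$ of the active elements. The ghost penalty is

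$$j(w,v)=\gamma_g\sum_F\sum_{i=1}^ph^{2i-1}\int_F[\![\partial_{n_F}^iw]\!]\,[\![\partial_{n_F}^iv]\!],$$

where $F$ runs over a set of interior faces of the active mesh that meet $U_{2h}$. We assume its standard property [9]:

**(A3)** $\|D^iv\|_{\Omega_h^a}^2\lesssim\|D^iv\|_{\Omega_h}^2+h^{2-2i}j(v,v)$ for $v\in V_h$ and $i=0,1$.

These assumptions include the setting of [1], where $x^*=x+\varrho(x)n_h$.

### The method

Let $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ products on $\Omega_h$ and $\Gamma_h$, and let $\bar z$ be the mean of $z$ on $\Omega_h$. Put

$$\rho=\frac\gamma h,\qquad\theta=\frac{\beta}{\beta+\rho},\qquad b=\theta\rho,\qquad\partial_h=n_h\cdot\nabla,\qquad\tau v=v-\rho^{-1}\partial_hv .$$

The boundary condition becomes $(1-\theta)\partial_nu+bu=\hat g$, with $\hat g=(1-\theta)g$. For $\beta=\infty$ we take $\theta=1$ and $\hat g=\rho g_D$.

For $0\le m\le p$ and $k=\min(m,p-1)$, define on $\Gamma_h$

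$$\mathsf Tw=\sum_{i=0}^m\frac1{i!}D^iw(x)(x^*-x)^i,\qquad\Lambda w=n(x^*)\cdot\sum_{i=0}^k\frac1{i!}D^i\nabla w(x)(x^*-x)^i .$$

Let $a(w,v)=(\nabla w,\nabla v)+c(w,v)$. The method of [1] finds $u_h\in V_h$ with $A(u_h,v)=L(v)$ for all $v\in V_h$, where

$$\begin{aligned}A(w,v)&=a(w,v)+j(w,v)-\langle\partial_hw,v\rangle+\langle(1-\theta)\Lambda w+b\,\mathsf Tw,\tau v\rangle,\\ L(v)&=(f,v)+\langle\hat g(x^*),\tau v\rangle .\end{aligned}$$

If $c=\beta=0$, the trial and test functions are restricted to have mean zero.

By (A3) and inverse estimates, $h\|\nabla v\|^2_{\Gamma_h}\le C_I(\|\nabla v\|_{\Omega_h}^2+j(v,v))$ on $V_h$. As in [1], we fix $\gamma>4C_I$. Constants may depend on the fixed domains, on $p,c_*,\gamma,\gamma_g$, and on the constants in (A1)–(A3). They do not depend on $h,\beta,c,\delta,\vartheta$ or the position of the cut. Throughout, $h$ is sufficiently small.

### Norms and regularity

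Set

$$|z|_h^2=\|\nabla z\|_{\Omega_h}^2+j(z,z)+h\|\nabla z\|_{\Gamma_h}^2,\qquad\|z\|_E^2=|z|_h^2+\|z\|_{\Omega_h}^2+b\|z\|_{\Gamma_h}^2,$$

$$\varepsilon=\delta/h+(1-\theta)\vartheta,\qquad\mu=\min(1,c+b).$$

On the full space $V_h$, the Poincaré hypothesis of [1] amounts to $\mu\gtrsim1$.

Let $u$ and $f$ be extended to $\Omega_0$, with $u\in H^{p+1}$. The extensions need not satisfy the equation outside $\Omega$. For a fixed neighbourhood $U$ of $\Gamma$, put

$$C_u=\|u\|_{W^{k+2,\infty}(U)}+\|f\|_{W^{k,\infty}(U)},\qquad R=(\delta^{k+1}+b\,\delta^{m+1})C_u,$$

$$M=\|u\|_{H^{p+1}}+\sup_{t\ge h}t^{-1/2}\|D^{p+1}u\|_{U_t}.$$

We assume $C_u<\infty$. Under the extension assumption of [1], the norm of $f$ can be omitted from $C_u$. The quantity $M$ satisfies

$$M\lesssim\begin{cases}h^{\nu-1/2}\|u\|_{H^{p+1+\nu}},&0\le\nu<1/2,\\ \|u\|_{H^{p+1+\nu}},&\nu>1/2,\\ \|u\|_{H^{p+1}}+\|u\|_{W^{p+1,\infty}(U)},\end{cases}\tag{2.1}$$

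with constants depending on $\nu$. These bounds follow, respectively, from the Hardy inequality $\|\operatorname{dist}(\cdot,\Gamma)^{-\nu}z\|_{\Omega_0}\lesssim\|z\|_{H^\nu}$ [10, §1.4.4], from the trace theorem on surfaces parallel to $\Gamma$, and from $|U_t|\lesssim t$.

### Results

**Theorem 1.** *There are $\varepsilon_0\in(0,1]$ and $h_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $h\le h_0$, then for all $\beta\in[0,\infty]$ and $c\in[0,c_*]$ the method has a unique solution. With $e=u-u_h$ and $Q=\varepsilon h^pM+R$,*

$$|e|_h+\mu\|e\|_E\lesssim h^p\|u\|_{H^{p+1}}+(1+b)^{-1/2}Q,\tag{2.2}$$

$$\|\nabla e\|_{\Gamma_h}\lesssim h^pM+R,\tag{2.3}$$

$$\|e-\bar e\|_{\Omega_h}+\mu\|e\|_{\Omega_h}\lesssim h^{p+1}\|u\|_{H^{p+1}}+(1+b)^{-1}Q.\tag{2.4}$$

Inserting (2.1) gives the following consequences.

**Corollary 2.** *Let $\mu\gtrsim1$.*

*(a) If $m\le p-1$, then (1.1), with $C_u$ in its last term, holds whenever $\varepsilon\lesssim h^{1/2}$.*

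*(b) If $m=p$, $C_u\lesssim1$, $M\lesssim 1$ and merely $\varepsilon\le\varepsilon_0$, then $\|e\|_E+\|\nabla e\|_{\Gamma_h}\lesssim h^p$ for all $\beta$. For $\beta=\infty$ also $\|e\|_{\Omega_h}\lesssim h^{p+1}$.*

*(c) If $m\le p-1$ and $\varepsilon\lesssim h$, as in [1], then*

$$\|e\|_{\Omega_h}\lesssim h^{p+1}\Big(\|u\|_{H^{p+1}}+\frac M{1+b}\Big)+\delta^{m+1}C_u .\tag{2.5}$$

*Hence the $L^2$ order is $p+1$, uniformly in $\beta$, if $M$ is bounded and $2m+1\ge p$. Also, (1.2) holds if $\beta\gtrsim h^{-1/2}$.*

The next theorem shows that (2.5) is sharp.

**Theorem 3.** *Let $\Omega$ be the unit disc. Let $\Omega_h$ be an inscribed polygon with $O(1/h)$ sides of length at most $h$, and let $x^*=x+\varrho n_h$. This includes the chord construction of [1].*

*(a) Let $c=1$. There are $c_0,C>0$ and, for each small $h$, a smooth $u$ with $\|u\|_{H^r}\lesssim h^{5/2-r}$ and $\|u\|_{W^{i,\infty}}\lesssim h^{2-i}$ for each fixed $r,i\ge0$, such that for all $\beta$ and $m$*

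$$\|u-u_h\|_{\Omega_h}\ge\frac{c_0h^2}{1+b}-Ch^{5/2}.$$

*(b) Let $\beta=0$, $0<c\le1$ and $2m+1<p$. There is a fixed smooth $u$ with $c\|u-u_h\|_{\Omega_h}\gtrsim h^{2m+2}$.*

For the functions in (a) and $1\le m\le p-1$, the right side of (1.2) is $O(h^{5/2}+h^{m+2})=O(h^{5/2})$. So **(1.2) fails when $\beta=o(h^{-1/2})$**. For fixed finite $\beta$ their error is $\gtrsim h^{p+1/2+\nu}\|u\|_{H^{p+1+\nu}}$, which matches (2.5) and (2.1) for every $0\le\nu<1/2$.

If $m\le p-2$, for example $(p,m)=(3,1)$, the uniform boundedness principle also gives a single $u\in H^{p+1}\cap W^{m+2,\infty}$ whose error is not $O(h^{p+1})$. Part (b) shows that the condition $2m+1\ge p$ and the factor $\mu$ in (2.4) are both necessary.

## 3. Preliminaries

### Standard inequalities

By (A2), the following hold on $H^1(\Omega_h)$ with uniform constants:

$$\|z-\bar z\|_{\Omega_h}\lesssim\|\nabla z\|_{\Omega_h},\qquad\|z\|_{\Omega_h}\lesssim\|\nabla z\|_{\Omega_h}+\|z\|_{\Gamma_h},\qquad\|z\|^2_{\Gamma_h}\lesssim\|z\|_{\Omega_h}\|z\|_{H^1(\Omega_h)}.$$

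There is also a linear extension $z\mapsto\tilde z$ from $\Omega_h$ to $\Omega_0$, uniformly bounded in both the $H^1$ norm and the $H^1$ seminorm.

Integration along lines transversal to $\Gamma$ or $\Gamma_h$ gives, for $\delta\le t\lesssim h$,

$$\|z\|_{U_t}\lesssim t^{1/2}\|z\|_\Gamma+t\|\nabla z\|_{U_t},\qquad\|z\|_{U_t}\lesssim t^{1/2}\|z\|_{\Gamma_h}+t\|\nabla z\|_{\Omega_0},\tag{3.1}$$

$$\|z\|_\Gamma+\|z\|_{\Gamma_h}\lesssim t^{-1/2}\|z\|_{U_{2t}}+t^{1/2}\|\nabla z\|_{U_{2t}}.\tag{3.2}$$

Consequently

$$\|z\|_{U_t}\lesssim t^{1/2}\|z\|_{H^1},\qquad\|z\|_{\Gamma_h}\lesssim\|z\|_\Gamma+t^{1/2}\|\nabla z\|_{U_{2t}}.\tag{3.3}$$

On each element $T$ we have $\|z\|_{\partial T}+\|z\|_{T\cap\Gamma_h}\lesssim h^{-1/2}\|z\|_T+h^{1/2}\|\nabla z\|_T$. We write $I$ and $I_1$ for the Lagrange interpolants of degrees $p$ and $1$.

### Strip norms

Let $S\subset U_{3h}$ be the union of the active elements that meet $U_{2h}$. With derivatives taken elementwise, define

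$$[z]=h^{-1/2}\|z\|_S,\qquad N(z)=\sum_{i=1}^{p+1}h^{i-1}[D^iz],\qquad\|z\|_Y=\|z\|_{\Gamma_h}+h^{1/2}|z|_h .$$

For $z\in H^{p+1}+V_h$, the element trace inequality gives

$$\sum_{i=1}^ph^{i-1}\|D^iz\|_{\Gamma_h}+h^{-1/2}j(z,z)^{1/2}\lesssim N(z),\qquad\|z\|_{\Gamma_h}+\|\tau z\|_{\Gamma_h}\lesssim[z]+hN(z).\tag{3.4}$$

Since $h(1+b)\lesssim1$, we also have

$$\|\tau z\|_{\Gamma_h}+h^{1/2}\|z\|_{H^1(\Omega_h)}\lesssim\|z\|_Y\lesssim(1+b)^{-1/2}\|z\|_E.\tag{3.5}$$

For $v\in V_h$,

$$N(v)\lesssim[\nabla v]\lesssim\min\big(h^{-1}[v],\,h^{-1/2}|v|_h\big),\qquad\|\tau v\|_{\Gamma_h}\lesssim[v]\lesssim\|v\|_Y.\tag{3.6}$$

All but the last inequality in (3.6) follow from inverse estimates and (A3). For the last, let $\Pi$ be the Clément interpolant, let $\tilde v$ extend $v|_{\Omega_h}$, and put $y=v-\Pi\tilde v$. Then $\|y\|_{\Omega_h}\lesssim h|v|_h$ and $j(y,y)^{1/2}\lesssim|v|_h$. By (A3), $\|y\|_S\lesssim h|v|_h$, and so $\|v-\tilde v\|_S\lesssim h|v|_h$. Now apply the second inequality of (3.1) to $\tilde v$.

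### Splitting and consistency

As in [1], write $A=A^0+B$, where

$$\begin{aligned}A^0(w,v)&=a(w,v)+j(w,v)-\langle\partial_hw,v\rangle+\langle(1-\theta)\partial_hw+bw,\tau v\rangle\\&=a(w,v)+j(w,v)-\theta\langle\partial_hw,v\rangle-\theta\langle w,\partial_hv\rangle+b\langle w,v\rangle-\tfrac{1-\theta}\rho\langle\partial_hw,\partial_hv\rangle,\\ B(w,v)&=\langle(1-\theta)(\Lambda w-\partial_hw)+b(\mathsf Tw-w),\tau v\rangle .\end{aligned}$$

**Lemma 4.** *For $z\in H^{p+1}+V_h$ and $v\in V_h$,*

$$|B(z,v)|\lesssim\varepsilon N(z)[v],\qquad|A(u,v)-L(v)|\lesssim R\,[v].$$

*Proof.* The first factor in $B(z,v)$ is bounded pointwise by a multiple of

$$(1-\theta)\vartheta|\nabla z|+\sum_{i=1}^k\delta^i|D^{i+1}z|+h^{-1}\sum_{i=1}^m\delta^i|D^iz|\lesssim\varepsilon\sum_{i=1}^ph^{i-1}|D^iz| .$$

The first claim follows from (3.4) and (3.6).

Since $j(u,v)=0$, Green's formula gives

$$A(u,v)-L(v)=(-\Delta u+cu-f,v)+\langle r,\tau v\rangle,\tag{3.7}$$

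where $r=(1-\theta)(\Lambda u-\partial_nu(x^*))+b(\mathsf Tu-u(x^*))$. Taylor's theorem gives $|r|\lesssim R$.

The volume residual belongs to $W^{k,\infty}(U)$ and vanishes in $\Omega$. It is therefore $O(\delta^kC_u)$ on $\Omega_h\setminus\Omega\subset U_\delta$. Since $|T\cap U_\delta|\lesssim(\delta/h)|T|$, an inverse estimate gives

$$\|v\|_{L^1(\Omega_h\cap U_\delta)}\lesssim\delta^{1/2}(\delta/h)^{1/2}\|v\|_S=\delta[v].$$

This proves the second claim. ∎

The form $A^0$ is symmetric. Since $\theta\le(bh/\gamma)^{1/2}$, it is uniformly bounded in $\|\cdot\|_E$. Young's inequality gives $2\theta|\langle\partial_hv,v\rangle|\le\frac b2\|v\|^2_{\Gamma_h}+\frac{2\theta}\rho\|\partial_hv\|_{\Gamma_h}^2$, so the choice $\gamma>4C_I$ implies

$$A^0(v,v)\gtrsim|v|_h^2+c\|v\|^2_{\Omega_h}+b\|v\|^2_{\Gamma_h},\qquad v\in V_h.\tag{3.8}$$

Also $A^0(1,z)=c(1,z)+b\langle1,\tau z\rangle$. Hence

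$$A^0(1,1)\simeq c+b,\qquad|A^0(1,z)|\lesssim(c+b)\|z\|_E.\tag{3.9}$$

From here until the last step of Section 7, assume $c+\beta>0$.

**Lemma 5.** *If $w\in V_h$ and $|A^0(w,v)|\le K\|v\|_E$ for all $v\in V_h$, then $|w|_h+\mu\|w\|_E\lesssim K$.*

*Proof.* First let $c+b\le\mu_0\le1$, and put $y=w-\bar w$. Then $\|y\|_E\lesssim|w|_h$. Testing with $1$ and with $y$, and using (3.8) and (3.9), gives

$$\mu|\bar w|\lesssim K+\mu|w|_h,\qquad|w|_h\lesssim K+\mu|\bar w| .$$

For a small fixed $\mu_0$ these imply the claim. If $c+b>\mu_0$, then (3.8) gives coercivity in $\|\cdot\|_E$. ∎

## 4. A discrete Rellich estimate

For $z\in H^2(\Omega)$, Rellich's inequality states that

$$\big|\,\|\partial_nz\|^2_\Gamma-\|\nabla_\Gamma z\|^2_\Gamma\,\big|\lesssim\|\nabla z\|^2_\Omega+\|\Delta z\|_\Omega^2.\tag{4.1}$$

It follows by integrating the divergence of $X|\nabla z|^2-2(X\cdot\nabla z)\nabla z$, where $X$ is a $C^1$ field equal to $n$ on $\Gamma$.

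The following discrete counterpart gains a factor $h^{1/2}$, for bounded $b$, over what Lemma 5 and an inverse estimate give.

**Proposition 6.** *If $w\in V_h$ and $|A^0(w,v)|\le K\|v\|_Y$ for all $v\in V_h$, then*

$$N(w)+|w|_h+\mu(1+b)\|w\|_Y\lesssim K .$$

*Proof.* **Step 1: reduction to a Neumann problem.** Lemma 5 and (3.5) give

$$|w|_h+\mu\|w\|_E\lesssim(1+b)^{-1/2}K.$$

With (3.5), this bounds the last two terms in the claim. Since $b\le\mu(1+b)$, $c\lesssim\mu$ and $\theta\lesssim(bh)^{1/2}$, it also gives

$$b\|w\|_{\Gamma_h}+c\|w\|_{\Omega_h}+\theta\|\nabla w\|_{\Gamma_h}\lesssim K.\tag{4.2}$$

Put $y=w-\bar w$ and $\|v\|_{1,h}=|v|_h+\|v\|_{\Omega_h}$. The form

$$A^N(y,v)=(\nabla y,\nabla v)+(y,v)+j(y,v)-\tfrac{1-\theta}\rho\langle\partial_hy,\partial_hv\rangle$$

is uniformly coercive on $V_h$ in $\|\cdot\|_{1,h}$. We have $A^N(y,v)=F(v)+(\psi,v)$, where

$$F(v)=A^0(w,v)-b\langle w,\tau v\rangle+\theta\langle\partial_hw,v\rangle,\qquad\psi=y-cw .$$

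By (4.2), $|F(v)|\lesssim K\|v\|_Y$ and $\|\psi\|_{\Omega_h}\lesssim K$.

**Step 2: replacing $F$ by data on $\Gamma$.** By (3.3), $|F(v)|\lesssim K(\|\tilde v\|_\Gamma+h^{1/2}\|v\|_{1,h})$. Apply the Hahn–Banach theorem on the range of the map $v\mapsto(\tilde v|_\Gamma,v)\in L^2(\Gamma)\times V_h$. It gives $q_0$ with $\|q_0\|_\Gamma\lesssim K$ and

$$\Big|F(v)-\int_\Gamma q_0\tilde v\Big|\lesssim h^{1/2}K\|v\|_{1,h}.\tag{4.3}$$

Choose an orthonormal basis of $L^2(\Gamma)$ that is orthogonal in $H^{1/2}(\Gamma)$. Let $q$ be the projection of $q_0$ onto the basis functions with $H^{1/2}$ norm at most $h^{-1/2}$. Then

$$\|q\|_\Gamma\lesssim K,\qquad\|q\|_{H^{1/2}(\Gamma)}\lesssim h^{-1/2}K,\qquad\|q-q_0\|_{H^{-1/2}(\Gamma)}\lesssim h^{1/2}K .$$

In particular, (4.3) also holds with $q$ in place of $q_0$.

**Step 3: comparison.** Extend $\psi$ by zero, and solve $-\Delta z+z=\psi$ in $\Omega$ with $\partial_nz=q$ on $\Gamma$. The energy estimate, (4.1) and $H^2$ regularity [10, §2.4.2] give

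$$\|z\|_{H^1(\Omega)}+\|\nabla z\|_\Gamma\lesssim K,\qquad\|z\|_{H^2(\Omega)}\lesssim h^{-1/2}K .$$

Extend $z$ boundedly to $H^2(\Omega_0)$ and put $z_h=I_1z$. By (3.1) and interpolation,

$$\|z\|_{H^1(U_{3h})}+\|z-z_h\|_{H^1}\lesssim h^{1/2}K,\qquad\text{and hence}\qquad N(z_h)\lesssim K.\tag{4.4}$$

Write $\approx$ for equality up to $O(h^{1/2}K\|v\|_{1,h})$. Then

$$A^N(z_h,v)\approx(z,v)_{H^1(\Omega_h)}\approx(z,\tilde v)_{H^1(\Omega)}=\int_\Gamma q\tilde v+\int_{\Omega\cap\Omega_h}\psi v\approx A^N(y,v).$$

The first step uses (4.4) and (3.4). The second uses (4.4) and $\Omega\triangle\Omega_h\subset U_h$. The last uses (4.3) and $\|\tilde v\|_{U_h}\lesssim h^{1/2}\|v\|_{1,h}$.

Coercivity gives $\|y-z_h\|_{1,h}\lesssim h^{1/2}K$. By (3.6), $N(w)\le N(y-z_h)+N(z_h)\lesssim K$. ∎

**Corollary 7.** *There is $\varepsilon_0\in(0,1]$ such that, for $\varepsilon\le\varepsilon_0$, Proposition 6 holds with $A$ in place of $A^0$. In particular, the method has a unique solution.*

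*Proof.* If $|A(w,v)|\le K\|v\|_Y$, then Lemma 4 gives $|A^0(w,v)|\le(K+C\varepsilon N(w))\|v\|_Y$. Apply Proposition 6 and absorb $\varepsilon N(w)$. Taking $K=0$ gives uniqueness, and hence existence. ∎

The same estimates give $N((A^0)^{-1}Bw)\lesssim\varepsilon N(w)$, and $Bw=0$ whenever $N(w)=0$. So Richardson iteration preconditioned by $A^0$ has spectral radius $O(\varepsilon)$. For chords this is $O(h)$, compared with the bound $O(h^{1/2})$ from [1, Corollary 5.2].

## 5. An approximation with a boundary residual

To apply Corollary 7, we need an approximation of $u$ whose residual is controlled by $\|v\|_Y$.

**Lemma 8.** *Let $K=h^pM$. There is $u_I\in V_h$ such that $\eta=u-u_I$ satisfies*

$$h^{-1}[\eta]+N(\eta)\lesssim K,\qquad|A(\eta,v)|\lesssim K\|v\|_Y\quad\text{for all }v\in V_h .$$

*Proof.* Fix a smooth domain $O$ with $\overline\Omega\subset O\Subset\Omega_0$, and $0<t_*\le1$ with $U_{t_*}\subset O$. Let $P$ be the $H^1(O)$-orthogonal projection onto the restrictions to $O$ of the degree $p$ finite element functions on $\Omega_0$. The Aubin–Nitsche argument with the Neumann problem on $O$ gives

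$$\|z-Pz\|_O\lesssim h\|z-Pz\|_{H^1(O)}.\tag{5.1}$$

Put $\zeta=u-Pu$. Then $\|\zeta\|_O\lesssim hK$.

**Step 1: a local estimate.** Let $64h\le t\le t_*$. Suppose a finite element function $w$ is $H^1(O)$-orthogonal to all finite element functions supported in $U_{t/2}$. We claim that

$$\|\nabla w\|_{U_{t/8}}\lesssim t^{-1}\|w\|_O.\tag{5.2}$$

Take a smooth cutoff $\omega$ equal to $1$ on $U_{t/8}$ and supported in $U_{t/4}$, with $|D^i\omega|\lesssim t^{-i}$. Superapproximation [16, Theorem 2.1] states that on each element

$$\|\omega^2w-I(\omega^2w)\|_{H^1(T)}\lesssim\frac ht\|\nabla(\omega w)\|_T+\frac h{t^2}\|w\|_T .$$

With orthogonality and $\|w\|_{H^1(T)}\lesssim h^{-1}\|w\|_T$, this gives

$$\begin{aligned}\|\omega w\|^2_{H^1(O)}&=(w,\omega^2w-I(\omega^2w))_{H^1(O)}+\|w\nabla\omega\|^2_O\\&\lesssim t^{-1}\|w\|_O\|\nabla(\omega w)\|_O+t^{-2}\|w\|_O^2 .\end{aligned}$$

This proves (5.2).

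**Step 2: the projection error in the strip.** Let $\xi=u-Iu$. By the definition of $M$,

$$\|\xi\|_{U_t}+h\|\nabla\xi\|_{U_t}\lesssim hKt^{1/2}\qquad(t\ge h).$$

Put $t_i=64\cdot2^ih$, stopping when $t_i$ exceeds the diameter of $O$. Piecewise linear functions of $\operatorname{dist}(\cdot,\Gamma)$ give a partition of unity $\chi_i$ on $O$ such that $\chi_i$ is supported in $U_{2t_i}$, $|\nabla\chi_i|\lesssim1/t_i$, and $\chi_i=0$ on $U_{t_i/2}$ for $i\ge1$.

By (5.1), the functions $w_i=P(\chi_i\xi)$ satisfy

$$\|w_i\|_O+h\|\nabla w_i\|_O\lesssim hKt_i^{1/2}.$$

Thus $\|\nabla w_0\|_O\lesssim h^{1/2}K$. For $i\ge1$, apply (5.2) with $t=\min(t_i,t_*)\simeq t_i$ to obtain $\|\nabla w_i\|_{U_{8h}}\lesssim hKt_i^{-1/2}$. Since $\zeta=\xi-\sum_iw_i$, summing the geometric series gives

$$\|\nabla\zeta\|_{U_{8h}}\lesssim h^{1/2}K.\tag{5.3}$$

**Step 3: correcting the trace.** Let $\zeta_*$ be a mollification of $\zeta$ with radius $h$. By (5.3),

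$$\|\zeta-\zeta_*\|_{U_{3h}}\lesssim h^{3/2}K,\qquad\|D^i\zeta_*\|_{U_{3h}}\lesssim h^{3/2-i}K\quad(i=1,2,3).$$

Also $\|\zeta_*\|_{U_{3h}}\lesssim hK$. So (3.2) gives $\|\zeta_*\|_{H^1(\Gamma)}\lesssim K$ and $\|\zeta_*\|_{H^2(\Gamma)}\lesssim K/h$. By interpolation, $\|\zeta_*\|_{H^{3/2}(\Gamma)}\lesssim h^{-1/2}K$.

Solve $-\Delta Z+cZ=0$ in $\Omega$ with $Z=\zeta_*$ on $\Gamma$, and extend $Z$ boundedly in $H^2$. Regularity gives $\|Z\|_{H^2}\lesssim h^{-1/2}K$, and (4.1) gives $\|\nabla Z\|_\Gamma\lesssim K$. By (3.1), $\|\nabla Z\|_{U_{3h}}\lesssim h^{1/2}K$. As $\zeta_*-Z$ vanishes on $\Gamma$, (3.1) also gives $\|\zeta_*-Z\|_{U_{3h}}\lesssim h^{3/2}K$.

Define $u_I=Pu+I_1Z$. Then $\eta=\eta_1+\eta_2$, with $\eta_1=\zeta-Z$ and $\eta_2=Z-I_1Z$, and

$$\|\eta_1\|_{U_{3h}}+h\|\nabla\eta_1\|_{U_{3h}}+\|\eta_2\|_{\Omega_0}+h\|\nabla\eta_2\|_{\Omega_0}\lesssim h^{3/2}K.\tag{5.4}$$

Hence $[\eta]\lesssim hK$. Interpolation gives $h^{-1}[\xi]+N(\xi)\lesssim K$. Since $\eta-\xi\in V_h$, (3.6) gives $N(\eta)\lesssim N(\xi)+h^{-1}[\eta-\xi]\lesssim K$.

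**Step 4: the residual.** By (3.4), (3.5) and Lemma 4, the ghost penalty and all boundary terms in $A(\eta,v)$ are $O(K\|v\|_Y)$. By (5.4) and (3.5), so is $a(\eta_2,v)$.

It remains to bound $a(\eta_1,v)$. Write $v=v^0+v^1$, where $v^0$ is obtained from $v$ by setting to zero all nodal values on active elements that meet $U_h$. Then $v^0$ has compact support in $\Omega\cap\Omega_h$, and $v^1$ is supported in $S$. Moreover $\|v^0\|_{\Omega_h}\lesssim\|v\|_{\Omega_h}$ and $\|v^1\|_{H^1(S)}\lesssim h^{-1/2}[v]$.

By (5.4), $|a(\eta_1,v^1)|\lesssim K[v]$. The equation for $Z$ and the definition of $P$ give

$$|a(\eta_1,v^0)|=|(c-1)(\zeta,v^0)|\lesssim hK\|v\|_{\Omega_h}\lesssim K\|v\|_Y .\qquad∎$$

## 6. Duality

**Lemma 9.** *Let $\psi\in L^2(\Omega)$. The solution of $-\Delta\phi+c\phi=\psi$ in $\Omega$, $(1-\theta)\partial_n\phi+b\phi=0$ on $\Gamma$, has an extension to $\Omega_0$ with*

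$$\|\nabla\phi\|_{H^1}+\mu\|\phi\|_{\Omega_0}\lesssim\|\psi\|_\Omega .$$

*Proof.* The boundary condition is $\partial_n\phi+\beta\phi=0$, or $\phi=0$ if $\beta=\infty$. The proof of Lemma 5, applied to the continuous Robin form, gives $\|\nabla\phi\|_\Omega+\mu\|\phi\|_\Omega\lesssim\|\psi\|_\Omega$, since $b\le\beta$. Hence $\|\Delta\phi\|_\Omega\lesssim\|\psi\|_\Omega$.

We have $\phi\in H^2(\Omega)$ by [10, §2.4.2]. Grisvard's identity [10, Theorem 3.1.1.1], applied to $\nabla\phi$, gives

$$\|D^2\phi\|_\Omega^2\le\|\Delta\phi\|_\Omega^2+2\langle\nabla_\Gamma\partial_n\phi,\nabla_\Gamma\phi\rangle_\Gamma+C\|\nabla\phi\|_\Gamma^2,$$

where $C$ depends only on the curvature of $\Gamma$. The middle term equals $-2\beta\|\nabla_\Gamma\phi\|_\Gamma^2\le0$, or vanishes if $\beta=\infty$. The last term is absorbed using $\|\nabla\phi\|^2_\Gamma\lesssim\|\nabla\phi\|_\Omega\|\nabla\phi\|_{H^1(\Omega)}$. Finally, extend $\phi$ minus its mean in $H^2$, and add the mean back. ∎

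**Lemma 10.** *Let $\phi\in H^2(\Omega_0)$ satisfy $(1-\theta)\partial_n\phi+b\phi=0$ on $\Gamma$. Put $\phi_h=I_1\phi$ and $\Phi=\|\nabla\phi\|_{H^1}$. Then $[\phi_h]\lesssim\|\phi\|_\Gamma+h\Phi$, and for $z\in H^{p+1}+V_h$,*

$$|(z,-\Delta\phi+c\phi)-A^0(z,\phi_h)|\lesssim\Phi\big(h\|z\|_E+h^{1/2}\|z\|_{\Gamma_h}+\varepsilon\|\tau z\|_{\Gamma_h}\big).$$

*Proof.* By (3.1) and (3.3), $[\phi]\lesssim\|\phi\|_\Gamma+h^{1/2}\|\nabla\phi\|_{U_{3h}}\lesssim\|\phi\|_\Gamma+h\Phi$. Also $[\phi-\phi_h]\lesssim h^{3/2}\Phi$. This proves the first claim.

Let $A'=A^0-j$ and $\sigma=(1-\theta)\partial_h\phi+b\phi$. Symmetry and Green's formula give

$$A'(z,\phi)=(z,-\Delta\phi+c\phi)+\langle\sigma,\tau z\rangle .$$

Since $\phi_h$ is piecewise linear and $\nabla\phi$ has no jumps, $j(\phi_h,\phi_h)^{1/2}\lesssim h\Phi$. Interpolation therefore gives

$$|A^0(z,\phi_h)-A'(z,\phi)|\le|A'(z,\phi_h-\phi)|+|j(z,\phi_h)|\lesssim h\Phi\|z\|_E .$$

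To bound $\sigma$, extend $n$ as the gradient of the signed distance function. This field is $C^1$ near $\Gamma$. The function $\Sigma=(1-\theta)n\cdot\nabla\phi+b\phi$ vanishes on $\Gamma$, so (3.3) gives

$$\|\Sigma\|_{\Gamma_h}\lesssim\delta^{1/2}\|\nabla\Sigma\|_{U_{2\delta}}\lesssim(\delta^{1/2}+b\delta)\Phi .$$

Moreover $\|\sigma-\Sigma\|_{\Gamma_h}\lesssim((1-\theta)\vartheta+\delta)\Phi$. Thus $\|\sigma\|_{\Gamma_h}\lesssim(h^{1/2}+\varepsilon)\Phi$. The claim follows because $h^{1/2}\|\tau z\|_{\Gamma_h}\lesssim h^{1/2}\|z\|_{\Gamma_h}+h\|z\|_E$. ∎

## 7. Proof of Theorem 1

Existence and uniqueness are given by Corollary 7. Put

$$K=h^pM+R,\qquad\mathcal E=h^p\|u\|_{H^{p+1}}+(1+b)^{-1/2}Q .$$

Then $\varepsilon K\le Q$ and $\mathcal E\lesssim K$.

**Boundary gradient.** Write $e=\eta+w$ with $w=u_I-u_h$. Lemmas 4 and 8 give $|A(w,v)|\lesssim K\|v\|_Y$. By Corollary 7, Lemma 8, (3.4) and (3.5),

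$$N(e)+\mu(1+b)\|\tau e\|_{\Gamma_h}\lesssim K.\tag{7.1}$$

This implies (2.3). Applying Lemma 4 again, we obtain

$$|A^0(e,v)|=|A(u,v)-L(v)-B(e,v)|\lesssim Q\,[v],\qquad v\in V_h.\tag{7.2}$$

**Energy.** Interpolation gives $\|u-Iu\|_E\lesssim h^p\|u\|_{H^{p+1}}$. By (7.2), (3.5) and (3.6), $|A^0(Iu-u_h,v)|\lesssim\mathcal E\|v\|_E$. Lemma 5 and the triangle inequality give (2.2).

**The $L^2$ norm.** Put $z=e-\alpha$, where $\alpha=0$ if $c+b\ge1$, and $\alpha=A^0(e,1)/A^0(1,1)$ otherwise. By (7.2) and (3.9), $\mu|\alpha|\lesssim Q/(1+b)$.

Apply Lemma 9 with $\psi=z$ on $\Omega\cap\Omega_h$ and $\psi=0$ elsewhere. We claim that

$$\|z\|_E\lesssim\mathcal E,\qquad\|\tau z\|_{\Gamma_h}\lesssim\frac K{1+b},\qquad|A^0(z,\phi_h)|\lesssim\frac{Q\|z\|_{\Omega_h}}{1+b}.\tag{7.3}$$

*Case $c+b\ge1$.* Here $\mu=1$, so the first two bounds are (2.2) and (7.1). Lemma 9 and the boundary condition give $(1+b)\|\phi\|_\Gamma\lesssim\|z\|_{\Omega_h}$. By Lemma 10, $[\phi_h]\lesssim\|z\|_{\Omega_h}/(1+b)$. The third bound follows from (7.2).

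*Case $c+b<1$.* Here $A^0(z,1)=0$, so (3.9) gives $|\bar z|\lesssim\|z-\bar z\|_E\lesssim|e|_h$. This proves the first bound, and the second follows from it by (3.5). With $v=\phi_h-\bar\phi_h$,

$$|A^0(z,\phi_h)|=|A^0(e,v)-\alpha A^0(1,v)|\lesssim Q\|v\|_E\lesssim Q|\phi_h|_h\lesssim Q\|z\|_{\Omega_h}.$$

This proves (7.3) in both cases.

The functions $z$ and $-\Delta\phi+c\phi$ agree on $\Omega_h$ outside $U_h$. So Lemma 9 and (3.1) give

$$\big|\|z\|^2_{\Omega_h}-(z,-\Delta\phi+c\phi)\big|\lesssim\|z\|_{\Omega_h}\|\tilde z\|_{U_h}\lesssim\|z\|_{\Omega_h}\big(h^{1/2}\|z\|_{\Gamma_h}+h\|z\|_E\big).$$

Combining this with Lemma 10, (7.3) and $\varepsilon K\le Q$ yields

$$\|z\|_{\Omega_h}\lesssim h\mathcal E+h^{1/2}\|z\|_{\Gamma_h}+\frac Q{1+b}.$$

The middle term is at most $C\|z\|_{\Omega_h}^{1/2}(h\mathcal E)^{1/2}$ and is absorbed by Young's inequality. Finally, $h(1+b)^{-1/2}\lesssim(1+b)^{-1}$. Together with $\|e-\bar e\|_{\Omega_h}\le\|z\|_{\Omega_h}$ and the bound on $\mu|\alpha|$, this proves (2.4).

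**The case $c=\beta=0$.** Fix $h$, and let $A_{c'}=A+c'(\cdot,\cdot)$ for small $c'>0$. Suppose that $w$ has mean zero and $A(w,v)=F(v)$ for all mean-zero $v$. Since $A(1,\cdot)=0$, there is a constant $\alpha$ with

$$A_{c'}(w+\alpha,v)=F(v)+c'(w,v)\qquad\text{for all }v\in V_h .$$

If $F=0$, Corollary 7 gives $|w|_h\lesssim c'h^{-1/2}\|w\|_{\Omega_h}$. Letting $c'\to0$ shows that $w=0$. So the method is uniquely solvable.

Now take $F=L$. Let $u_h'$ be the discrete solution for the coefficient $c'$ and load $f+c'u$, whose exact solution is again $u$. Corollary 7 gives

$$|u_h-u_h'|_h\lesssim c'h^{-1/2}\|e\|_{\Omega_h}\to0\qquad(c'\to0).$$

The estimates for $u-u_h'$ are uniform in $c'$, so (2.2)–(2.4), with $\mu=0$, follow in the limit. ∎

## 8. Proof of Theorem 3

In this geometry $\delta\lesssim h^2$ and $\varepsilon\lesssim h$. The side lengths $l_i$ have sum comparable to $1$, and there are $O(1/h)$ of them. By Hölder's inequality,

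$$\int_{\Gamma_h}\varrho=|\Omega\setminus\Omega_h|\simeq\sum_il_i^3\gtrsim h^2.\tag{8.1}$$

**(a)** Fix $\Psi\in C_c^\infty(-2,2)$ with $\Psi(t)=t^2/2$ for $|t|\le1$. For $\lambda\in(0,1]$, to be fixed below, put

$$\ell=\lambda h,\qquad u(x)=\ell^2\,\Psi\Big(\frac{|x|-1}\ell\Big),\qquad f=-\Delta u+u .$$

Then $u=\partial_nu=0$ on $\Gamma$, so $\hat g=0$ for every $\beta$. Once $\lambda$ is fixed, the stated norm bounds follow by scaling and interpolation.

In the rest of the proof, constants do not depend on $\lambda$, and $h$ is small depending on $\lambda$. We have $\|u\|_{\Omega_0}\lesssim\ell^{5/2}$ and $\|u\|_{H^1}\lesssim\ell^{3/2}$. On $\Gamma_h$, $|\nabla u|\lesssim h^2$ and $|u|\lesssim h^4$. Green's formula and (3.5) give

$$L(v)=a(u,v)-\langle\partial_hu,v\rangle,\qquad|L(v)|\lesssim\lambda^{3/2}h\|v\|_Y .$$

By Corollary 7, $N(u_h)\lesssim\lambda^{3/2}h$. By Lemma 4,

$$|B(u_h,v)|\lesssim\lambda^{3/2}h^2[v].\tag{8.2}$$

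It follows that $|A^0(u_h,v)|\lesssim h^{3/2}\|v\|_E$. Lemma 5 then gives $\|u_h\|_E\lesssim h^{3/2}$.

Apply Lemma 10 with $z=u_h$ and

$$\phi=\frac{1-\theta+b(1-|x|^2)/2}{1+b}.$$

This function satisfies the required boundary condition and is uniformly bounded in $C^2$. Since $h^{1/2}\|u_h\|_{\Gamma_h}\lesssim\|u_h\|_{\Omega_h}+h\|u_h\|_E$, we obtain

$$|A^0(u_h,\phi_h)|\lesssim\|u_h\|_{\Omega_h}+h^{5/2},\qquad[\phi_h]\lesssim(1+b)^{-1}.\tag{8.3}$$

We now bound the three terms of

$$A^0(u_h,\phi_h)=a(u,\phi_h)-\langle\partial_hu,\phi_h\rangle-B(u_h,\phi_h).$$

The first is

$$a(u,\phi_h)=a(u,\phi_h-\phi)+(u,-\Delta\phi+\phi)+\langle u,\partial_h\phi\rangle=O(h^{5/2}).$$

For the second, $\phi_h=(1-\theta)/(1+b)+O(h^2)$ on $\Gamma_h$. Since $\Delta u\ge1/2$ on $\Omega\setminus\Omega_h$, the divergence theorem and (8.1) give

$$-\langle\partial_hu,1\rangle=\int_{\Omega\setminus\Omega_h}\Delta u\ge c_1h^2$$

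for some $c_1>0$. The third is bounded by (8.2) and (8.3). Altogether,

$$A^0(u_h,\phi_h)\ge\frac{\big((1-\theta)c_1-C\lambda^{3/2}\big)h^2}{1+b}-Ch^{5/2}.$$

Fix $\lambda$ with $C\lambda^{3/2}\le c_1/4$. If $\theta\le1/2$, the claim follows from (8.3) and $\|u\|_{\Omega_h}\lesssim h^{5/2}$. If $\theta>1/2$, then $h^2/(1+b)\lesssim h^3$ and the claim is trivial.

**(b)** Let $u$ be smooth and equal to $(|x|-1)^{m+2}$ near $\Gamma$. By Taylor's theorem, the residual in (3.7) is

$$r=-(m+2+O(h))\varrho^{m+1}.$$

Jensen's inequality and (8.1) give $|\langle r,1\rangle|\gtrsim h^{2m+2}$. Testing the error equation with $1$ gives

$$c(e,1)=\langle r,1\rangle-B(e,1).$$

By Lemma 4 and (7.1), $|B(e,1)|\lesssim h(h^p+h^{2m+2})$. This is $o(h^{2m+2})$ because $p>2m+1$. Hence $c\|e\|_{\Omega_h}\gtrsim h^{2m+2}$. ∎
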